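\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\title[Uniqueness of the critical point for the Poisson equation]
{On uniqueness of the critical point for the Poisson equation in a convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Om\subset\R^n$, $n\ge2$, be a bounded convex domain and let $u$ solve $-\Delta u=f$ in $\Om$ with zero boundary values, where $f\ge0$ is bounded and has positive integral. We prove that if $f^{-1/2}$ is convex, in particular if $f$ is log-concave, then $u$ has exactly one critical point. This point is a nondegenerate maximum, and the superlevel sets of $u$ are star-shaped about it. The exponent $-1/2$ is sharp in every bounded convex domain. For the proof we write $u$ as an integral of capacitary potentials of the coincidence sets of an obstacle problem, and we show that these sets are convex.
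\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge2$, be a bounded convex domain and let $f:\Om\to[0,\infty)$ be bounded and measurable. We consider the Dirichlet problem
\begin{eqnarray}
-\Delta u(x)&=&f(x),\qquad x\in\Om,\label{eq1}\\
u(x)&=&0,\qquad\quad\ \, x\in\partial\Om.\label{eq2}
\end{eqnarray}
Its solution is the Green potential of $f$ and belongs to $C(\overline\Om)\cap C^1(\Om)$. It is the stationary temperature of a body heated by the source $f$. Up to a constant factor, it is also the expected integral of $f$ along a Brownian path run until it leaves $\Om$. We ask how much concavity of $f$ is needed to guarantee that $u$ has only one critical point.

Concavity is measured on the usual scale. For $\gamma\in\R$ a function $f\ge0$ is called \emph{$\gamma$-concave} if
$$
f((1-\lambda)x+\lambda y)\ge\big((1-\lambda)f(x)^\gamma+\lambda f(y)^\gamma\big)^{1/\gamma}
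$$
whenever $\lambda\in(0,1)$ and $f(x)f(y)>0$. For $\gamma=0$ the right side is the geometric mean, and we get log-concavity. The condition becomes weaker as $\gamma$ decreases. For $\gamma<0$ it says that $f^\gamma$ is convex, with the convention $0^\gamma=\infty$.

For $f\equiv1$ the function $\sqrt u$ is concave. This is due to L. Makar-Limanov \cite{ML} for $n=2$, and to Ch. Borell \cite{B85} and A. Kennington \cite{Ke} for all $n$. Nondegeneracy of the maximum in this case comes from the constant rank theorems of \cite{CF}, \cite{KL}. Kennington proved more generally that $u$ is $\gamma/(1+2\gamma)$-concave if $f$ is $\gamma$-concave and positive in $\Om$ with $\gamma\ge1$. This theorem of 1985 has remained the standard way to obtain uniqueness of the critical point for a nonconstant source; see the introduction of \cite{BDG}. In that paper L. Battaglia, F. De Regibus and M. Grossi found another sufficient condition for $n=2$. It requires that $\log f$ be harmonic and satisfy an inequality involving the curvature of $\partial\Om$. For the related problem with $f=f(u)$ we refer to \cite{CC} and to the surveys \cite{Ma}, \cite{Zh}. As far as we know, the question of uniqueness for $\gamma$-concave sources with $\gamma<1$ has been open, even for log-concave $f$ in the plane.

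The two theorems below answer this question for every $\gamma$, every $n\ge2$ and every $\Om$. The first one is our main result.

\begin{theorem}\label{main}
Let $\Om\subset\R^n$, $n\ge2$, be a bounded convex domain. Let $f:\Om\to[0,\infty)$ be bounded and $(-1/2)$-concave, with $\int_\Om f>0$. Then the solution $u$ of \eqref{eq1}--\eqref{eq2} has exactly one critical point $x_*$ in $\Om$. Moreover
\begin{equation}\label{star}
(x-x_*)\cdot\nabla u(x)<0,\qquad x\in\Om\setminus\{x_*\},
\end{equation}
$u$ is of class $C^2$ near $x_*$, and the Hessian matrix $D^2u(x_*)$ is negative definite.
\end{theorem}

No smoothness, strict convexity or symmetry of $\Om$ is assumed. The theorem applies for instance to Gaussian sources, to indicators of convex subsets of $\Om$, and to $f(x)=(1+|x|^2)^{-a}$ with $a\ge1$. Since $f$ need not be concave, it also applies when $f$ is itself a Green potential. This gives the same conclusions for a hinged plate (Corollary \ref{plate}).

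\begin{remark}\label{nonconvex}
By \eqref{star} the superlevel sets of $u$ are star-shaped about $x_*$. For $n\ge3$ they need not be convex, even if $\Om$ is a ball and $f$ is log-concave. We justify this in Section 6. Hence Theorem \ref{main} cannot be obtained by showing that an increasing function of $u$ is concave.
\end{remark}

The exponent $-1/2$ cannot be lowered in any domain.

\begin{theorem}\label{sharp}
Let $\Om\subset\R^n$, $n\ge2$, be any bounded convex domain, let $\gamma<-1/2$ and let $k$ be a positive integer. There is a positive $\gamma$-concave function $f\in C^\infty(\R^n)$ for which the solution of \eqref{eq1}--\eqref{eq2} has at least $k$ points of local maximum.
\end{theorem}

Let us describe the idea of the proof of Theorem \ref{main}. Put $M=\max u$. For $t>0$ we consider the obstacle problem
\begin{equation}\label{obstacle}
w_t\ge0,\quad \Delta w_t=f\1_{\{w_t>0\}}\ \text{ in }\Om,\qquad w_t=t\ \text{ on }\partial\Om,
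\end{equation}
and its coincidence set $K_t=\{w_t=0\}$. As $t$ grows from $0$ to $M$, these sets shrink to the set of maximum points of $u$. Let $q_t$ be harmonic in $\Om\setminus K_t$, equal to $0$ on $K_t$ and equal to $1$ on $\partial\Om$. Then
\begin{equation}\label{layers}
u=\int_0^M(1-q_t)\,dt.
\end{equation}
If all $K_t$ are convex, then each $1-q_t$ decreases along rays issuing from a maximum point of $u$, and therefore so does $u$.

Formally $\partial K_t$ moves inwards with speed $|\nabla q_t|/f$. By the theory of R. Gabriel \cite{Ga} and Ch. Borell \cite{B83}, \cite{B84}, the function $\ell=1/|\nabla q_t|$ is concave along any segment in the boundary of a convex $K_t$. If $W=f^{-1/2}$ is convex, then the speed $W^2/\ell$ is convex along such a segment, by the Cauchy--Schwarz inequality. So the middle of the segment does not overtake its ends. This is where the exponent $-1/2$ comes from. We make this argument rigorous without using any regularity of $\partial K_t$. We do so for Minkowski combinations of two different problems (Proposition \ref{inclusion}), and so we also obtain an inequality of Brunn--Minkowski type for $M$. Finally we show that a segment of maxima, or a degenerate maximum, would contradict this inequality for suitable deformations of $\Om$ or of $f$.

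Several ingredients of this argument have a history. For constant $f$ the family $K_t$ is a contracting bubble in a Hele-Shaw cell, and \eqref{obstacle} is the weak formulation of that flow by a variational inequality, cf.\ \cite{EJ}. V. Entov and P. Etingof \cite{EE} related the contraction of a planar bubble to the critical points of its potential. Convexity of $K_t$ for constant $f$ was proved by A. Friedman and D. Phillips \cite{FP} for $n=2$. See B. Kawohl \cite{Ka} for higher dimensions and \cite{DM} for quasilinear equations. We do not use these results. The behaviour of $|\nabla q|$ on flat parts of a convex hull was used for Bernoulli's problem by A. Henrot and H. Shahgholian \cite{HS}.

Section 2 fixes the notation and gathers known facts. In Section 3 we estimate from below the speed at which $K_t$ shrinks. Section 4 is devoted to the convexity of $K_t$. Theorem \ref{main} is proved in Section 5. Section 6 contains the proof of Theorem \ref{sharp}, two extensions and an open problem.

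\section{Preliminaries}

By $B(x,r)$ we denote the open ball with centre $x$ and radius $r$, and by $\mathbf B$ the closed unit ball. A \emph{convex body} is a compact convex set with nonempty interior. The support function of a compact set $K$ is $h_K(\theta)=\max_{y\in K}y\cdot\theta$. We write $\nu$ for the outer unit normal and $dS$ for the surface measure. The Green function of $-\Delta$ in $\Om$ is $G=G_\Om$, and $Gf(x)=\int_\Om G(x,y)f(y)\,dy$. The letter $C$ stands for positive constants which may change from line to line.

\begin{definition}
A pair $(\Om,f)$ is \emph{admissible} if $\Om\subset\R^n$ is a bounded convex domain, $f:\R^n\to[0,\infty)$ is bounded and upper semicontinuous, $W=f^{-1/2}:\R^n\to(0,\infty]$ is convex, and $\int_\Om f>0$. For such a pair we put $u=Gf$ and $M=M(\Om,f)=\max u$, and we denote by $S$ the closure of the convex set $\{f>0\}$.
\end{definition}

Let $f$ be as in Theorem \ref{main}. Extend it by zero and take the upper semicontinuous envelope. The last operation changes $f$ only on the boundary of a convex set, so it does not change $u$. Hence it suffices to consider admissible pairs. Note that $f$ is positive and locally Lipschitz in $\inte S$.

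Let $K$ be a convex body contained in a bounded convex domain $\Om$. By $q[K,\Om]$ we denote the function in $C(\overline\Om)$ which equals $0$ on $K$, equals $1$ on $\partial\Om$, and is harmonic in $\Om\setminus K$. It is subharmonic in $\Om$ and takes values in $(0,1)$ on $\Om\setminus K$.

\begin{lemma}\label{cap}
Let $q=q[K,\Om]$.

a) If $K\subset K'$ and $\Om\subset\Om'$, then $q[K',\Om']\le q$ on $\overline\Om$.

b) If $a\in K$, then $q$ is nondecreasing along rays from $a$, and $(x-a)\cdot\nabla q(x)>0$ for $x\in\Om\setminus K$.

c) If $K_j\supset K$ and $\Om_j\supset\Om$ converge to $K$ and $\Om$ in the Hausdorff distance, then $q[K_j,\Om_j]\to q$ uniformly on $\overline\Om$.
\end{lemma}

\begin{proof}
Part a) is the maximum principle. Applied to dilations of $K$ and $\Om$ about $a$, it gives the monotonicity in b). Thus $(x-a)\cdot\nabla q$ is a nonnegative harmonic function in $\Om\setminus K$. If it vanished at $x$, it would vanish on the whole interval in which the ray from $a$ through $x$ meets $\Om\setminus K$. This is impossible, since $q$ goes from $0$ to $1$ on that interval. To prove c), place the origin in $\inte K$ and fix $\sigma>1$. For large $j$ we have $K_j\subset\sigma K$ and $\Om_j\subset\sigma\Om$, so $q(x/\sigma)\le q[K_j,\Om_j](x)\le q(x)$ by a).
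\end{proof}

The next lemma goes back to \cite{Ga}, \cite{B83}, \cite{B84}. We include the short proof.

\begin{lemma}\label{gabriel}
For $j=1,\dots,N$ let $K_j$ be a convex body in a bounded convex domain $\Om_j$. Let $\mu_j>0$ and $\sum\mu_j=1$. Put $K=\sum\mu_jK_j$, $\Om=\sum\mu_j\Om_j$, $q=q[K,\Om]$ and $q_j=q[K_j,\Om_j]$. Then
$$
q\Big(\sum\mu_jy_j\Big)\le\max_jq_j(y_j),\qquad y_j\in\overline{\Om_j}.
$$
\end{lemma}

\begin{proof}
Suppose not. Then for some $\eta>0$ and $Q=q^{1+\eta}$ the function $Q(\sum\mu_jy_j)-\max_jq_j(y_j)$ has a positive maximum, attained at a point $(y_1,\dots,y_N)$. Put $x=\sum\mu_jy_j$ and $m=\max_jq_j(y_j)$. Since $m<Q(x)\le1$, we have $y_j\in\Om_j$ and $x\in\Om$. Since $Q(x)>0$, we have $x\notin K$, and hence $m>0$. By Lemma \ref{cap} b) the unit vector $\theta=\nabla Q(x)/|\nabla Q(x)|$ is well defined.

The point $y_j$ maximizes $y\mapsto Q(x+\mu_j(y-y_j))$ on $\{q_j\le m\}$. Hence $q_j(y_j)=m$. As $\nabla q_j(y_j)\ne0$, we get $\nabla q_j(y_j)=\theta/s_j$ with some $s_j>0$. For a unit vector $\xi$ put
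$$
y_j(\tau)=y_j+\tau s_j\xi-\tfrac12\tau^2s_j^3\,\partial_\xi^2q_j(y_j)\,\theta.
$$
Then $q_j(y_j(\tau))=m+\tau\,\theta\cdot\xi+o(\tau^2)$ for every $j$. Comparing the terms of second order at the maximum, we obtain
$$
\Big(\sum\mu_js_j\Big)^2\partial_\xi^2Q(x)\le|\nabla Q(x)|\sum\mu_js_j^3\,\partial_\xi^2q_j(y_j).
$$
Summing over an orthonormal basis gives $\Delta Q(x)\le0$. But $\Delta Q=\eta(1+\eta)q^{\eta-1}|\nabla q|^2$ is positive at $x$.
\end{proof}

We turn to the obstacle problem. Let $(\Om,f)$ be admissible and $t>0$. It is classical (see \cite[Chapter 1]{Fr}) that \eqref{obstacle} has a unique solution with $w_t-t\in H_0^1(\Om)$, and that $w_t\in W^{2,p}_{\rm loc}(\Om)$ for all $p<\infty$. Thus $w_t=t-G(f\1_{\{w_t>0\}})\in C(\overline\Om)\cap C^1(\Om)$. The set $K_t=K_t(\Om,f)=\{w_t=0\}$ is a compact subset of $\Om$, and
\begin{equation}\label{ut}
u-t+w_t=G(f\1_{K_t}).
\end{equation}

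\begin{lemma}\label{obst}
Let $(\Om,f)$ be admissible.

a) Let $v\in C(\overline\Om)$, $v\ge0$, $v\ge t$ on $\partial\Om$, and $\Delta v\le f$ in the sense of distributions. Then $w_t\le v$.

b) For $0<s<t$ we have $w_s\le s$ and $w_s\le w_t\le w_s+t-s$. Consequently $K_t=\bigcap_{s<t}K_s$.

c) We have $w_M=M-u$ and $K_M=\{u=M\}$. For $t>M$ the set $K_t$ is empty. For $t<M$ it has positive measure, $G(f\1_{K_t})\le M-t$ in $\Om$, and equality holds on $K_M$.

d) $K_t\subset S$ for all $t>0$.
\end{lemma}

\begin{proof}
a) On the open set $\{w_t>v\}$ we have $w_t>0$, so $w_t-v$ is subharmonic there. It vanishes on the boundary of this set, so the set is empty.

b) This follows from a).

c) For $t\ge M$ part a) gives $w_t\le t-u$, and \eqref{ut} gives the opposite inequality. For $t<M$ we have $w_t\le w_M=M-u$, with equality on $K_M$, and we use \eqref{ut} again.

d) Let $x\in\Om\setminus S$, and let $E$ be an open halfspace which contains $x$ and is disjoint from $S$. In the convex domain $E\cap\Om$ the function $w_t$ is harmonic and nonnegative, and it equals $t$ on a part of the boundary. Hence $w_t(x)>0$.
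\end{proof}

The last two facts of this section are needed only for the nondegeneracy of the maximum.

\begin{theorem}[L. Caffarelli \cite{Ca}, see also {\cite[Chapter 2]{Fr}}]\label{caff}
Suppose that $f$ is positive and H\"older continuous near $x\in\partial K_t$, and that $K_t$ has positive Lebesgue density at $x$. Then $\partial K_t$ is a $C^1$ hypersurface near $x$.
\end{theorem}

\begin{lemma}\label{parallel}
Let $K$ and $A$ be convex bodies which contain the origin in their interiors, and let $\partial K$ be of class $C^1$. For small $|\eps|$ put
$$
K(\eps)=\{y:\ y\cdot\theta\le h_K(\theta)+\eps h_A(\theta)\ \text{ for all }\theta\}.
$$
If $F$ is locally integrable, and is bounded and Lipschitz in a neighbourhood of $\partial K$, then
$$
\int_{K(\eps)}F=\int_KF+\eps\int_{\partial K}F\,h_A(\nu)\,dS+O(\eps^2).
$$
The error depends on $F$ only through this neighbourhood and the Lipschitz norm of $F$ in it.
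\end{lemma}

\begin{proof}
Let $\rho_\eps(\omega)$, $|\omega|=1$, be the radial function of $K(\eps)$. Since $A\subset CK$, we have $|\rho_\eps-\rho_0|\le C|\eps|$. Let $\nu$ be the normal of $K$ at $\rho_0(\omega)\omega$. Taking $\theta=\nu$ in the definition of $K(\eps)$, we see that
$$
\delta_\eps(\omega):=\rho_0(\omega)+\eps\frac{h_A(\nu)}{\omega\cdot\nu}-\rho_\eps(\omega)\ge0.
$$
In polar coordinates $dS=\rho_0^{n-1}(\omega\cdot\nu)^{-1}d\omega$, and we get
$$
\int_{K(\eps)}F-\int_KF=\eps\int_{\partial K}F\,h_A(\nu)\,dS-\int F(\rho_0\omega)\,\rho_0^{n-1}\delta_\eps\,d\omega+O(\eps^2).
$$
The sets $K(\eps)$ are the inner and outer parallel bodies of $K$ relative to $A$. The derivative of their volume is the mixed volume $nV(K(\eps),\dots,K(\eps),A)$, see \cite[Chapter 7]{Sch}, and this is nondecreasing in $\eps$. Therefore $|K(\eps)|\ge|K|+\eps\int_{\partial K}h_A(\nu)\,dS$. So the above formula with $F=1$ shows that $\int\rho_0^{n-1}\delta_\eps\,d\omega=O(\eps^2)$. Since $\delta_\eps\ge0$, the lemma follows.
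\end{proof}

\section{An estimate of the speed of $\partial K_t$}

In this section $(\Om,f)$ is an admissible pair. We do not yet know that the sets $K_t$ are convex. The following lemma is a one-sided version of the law ``speed $=|\nabla q|/f$'' over a finite time interval. It requires no regularity of $\partial K_t$.

\begin{lemma}\label{speed}
Let $0<s<t\le M$ and $x\in K_t$. Let $\theta$ be a unit vector and let $a>0$ be such that $K_s\subset\{y:(y-x)\cdot\theta\le a\}$. Suppose that $\overline{B(x,2R)}\subset\Om$ and that $f\le F$ on $B(x,2R)$, where $F$ is a constant. Then for $0<r\le R$
$$
(t-s)\,q[\conv K_s,\Om](x+r\theta)\le F\,a\,r\Big(1-\frac r{2R}\Big)^{1-n}.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{obst} c), $\conv K_s$ is a convex body. Put $D=w_t-w_s$. Then $D\ge0$, $\Delta D=f\1_{K_s\setminus K_t}$, and $D=t-s$ on $\partial\Om$. By the maximum principle
\begin{equation}\label{Dlower}
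D\ge(t-s)\,q[\conv K_s,\Om].
\end{equation}
Moreover $D\in C^1(\Om)$ and $D(x)=0$, so $\nabla D(x)=0$.

Put $z(y)=(y-x)\cdot\theta$ and $B=B(x+R\theta,R)$, so that $0<z<2R$ in $B$. Let $P$ be the harmonic function in $B$ which equals $D$ on $\partial B$. As $D$ is subharmonic, $D\le P$. Define $\psi(z)=az-z^2/2$ for $0\le z\le a$ and $\psi(z)=a^2/2$ for $z\ge a$. In $B$ we have
$$
-\Delta(P-D)\le F\1_{\{z\le a\}}=-F\Delta\psi(z).
$$
Since $\psi\ge0$, it follows that $P-D\le F\psi(z)\le Faz$ in $B$. Hence
\begin{equation}\label{slope}
\limsup_{r\to0^+}\frac{P(x+r\theta)}r\le Fa.
\end{equation}

By Poisson's formula, with a constant $\beta$ depending only on $n$ and $R$,
$$
\frac{P(x+r\theta)}r=\beta\Big(1-\frac r{2R}\Big)\int_{\partial B}\frac{D(\xi)\,dS(\xi)}{|\xi-x-r\theta|^n}.
$$
Fatou's lemma and \eqref{slope} give $\beta\int_{\partial B}D(\xi)|\xi-x|^{-n}dS(\xi)\le Fa$. For $\xi\in\partial B$ we have $|\xi-x|^2=2Rz(\xi)\le4R^2$, and so
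$$
|\xi-x-r\theta|^2=\Big(1-\frac rR\Big)|\xi-x|^2+r^2\ge\Big(1-\frac r{2R}\Big)^2|\xi-x|^2.
$$
Therefore $P(x+r\theta)\le Far(1-r/(2R))^{1-n}$. It remains to use $D\le P$ and \eqref{Dlower}.
\end{proof}

\begin{corollary}\label{interior}
For $0<t\le M$ we have $K_t\subset\inte S$.
\end{corollary}

\begin{proof}
By Lemma \ref{obst} d) we only have to exclude a point $x\in K_t\cap\partial S$. Let $\theta$ be an outer unit normal of $S$ at such a point, and let $0<s<t$. Lemma \ref{speed} applies with every $a>0$, so $q[\conv K_s,\Om](x+r\theta)=0$ for small $r>0$. This is false, because $x+r\theta\notin S$ and $\conv K_s\subset S$.
\end{proof}

\section{Convexity of $K_t$}

This section is devoted to the following result.

\begin{proposition}\label{inclusion}
Let $\lambda\in(0,1)$. Let $(\Om_0,f_0)$, $(\Om_1,f_1)$, $(\Om,f)$ be admissible pairs, and put $W_i=f_i^{-1/2}$, $W=f^{-1/2}$. Suppose that $\Om=(1-\lambda)\Om_0+\lambda\Om_1$ and
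\begin{equation}\label{Wcond}
W((1-\lambda)y_0+\lambda y_1)\le(1-\lambda)W_0(y_0)+\lambda W_1(y_1),\qquad y_0\in\Om_0,\ y_1\in\Om_1.
\end{equation}
Put $M'=\min\{M(\Om_0,f_0),M(\Om_1,f_1)\}$. Then for $0<t\le M'$
$$
(1-\lambda)\conv K_t(\Om_0,f_0)+\lambda\conv K_t(\Om_1,f_1)\subset K_t(\Om,f).
$$
In particular $M(\Om,f)\ge M'$.
\end{proposition}

Taking the three pairs to be equal we obtain

\begin{corollary}\label{convex}
For an admissible pair all the sets $K_t$, $0<t\le M$, are convex.
\end{corollary}

In the rest of this section we work under the assumptions of Proposition \ref{inclusion}. We put
$$
K_t^i=K_t(\Om_i,f_i),\qquad L_t=(1-\lambda)\conv K_t^0+\lambda\conv K_t^1.
$$
For $t<M'$ the set $L_t$ is a convex body contained in $\Om$. By Lemma \ref{obst} b), $L_s$ decreases to $L_t$ as $s\uparrow t$. To avoid corners we also put, for $\eps>0$,
$$
L_t^\eps=L_t+\eps\mathbf B,\qquad q_t^\eps=q[L_t^\eps,\Om+\eps\mathbf B].
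$$
The boundary of $L_t^\eps$ is of class $C^{1,1}$. Hence $q_t^\eps$ is $C^1$ up to $\partial L_t^\eps$ from the outside (see \cite[Section 8.11]{GT}), and Green's formula gives
\begin{equation}\label{green}
\int_\Om q_t^\eps\,\Delta\varphi=\int_{\partial L_t^\eps}\varphi\,|\nabla q_t^\eps|\,dS,\qquad\varphi\in C_c^\infty(\Om).
\end{equation}

\begin{lemma}\label{hullspeed}
Let $0<t<M'$ and $\eps>0$. Let $g$ be a function on $\R^n$ such that
\begin{equation}\label{gcond}
g(x)>f(y)\qquad\text{whenever }y\in\Om,\ |x-y|\le\eps.
\end{equation}
For $x\in\partial L_t^\eps$ and $0<\delta<t$ put $d_\delta(x)=\dist(x,\partial L_{t-\delta}^\eps)$. Then
$$
|\nabla q_t^\eps(x)|\le g(x)\liminf_{\delta\to0^+}\frac{d_\delta(x)}\delta.
$$
\end{lemma}

\begin{proof}
Let $\theta$ be the outer normal of $L_t^\eps$ at $x$. Then $\bar x=x-\eps\theta$ belongs to $L_t$. We write it as a finite sum
$$
\bar x=\sum_j\mu_jx_j,\qquad\mu_j>0,\quad x_j\in K_t^{i(j)},\quad\sum_{i(j)=0}\mu_j=1-\lambda,\quad\sum_{i(j)=1}\mu_j=\lambda,
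$$
where $i(j)\in\{0,1\}$. By \eqref{gcond}, \eqref{Wcond} and the convexity of $W_0$ and $W_1$,
$$
g(x)^{-1/2}<W(\bar x)\le\sum\mu_jW_{i(j)}(x_j).
$$
So there are finite numbers $\omega_j$ such that
\begin{equation}\label{omega}
0<\omega_j<W_{i(j)}(x_j),\qquad\sum\mu_j\omega_j\ge g(x)^{-1/2}.
\end{equation}
By upper semicontinuity there is $R>0$ such that, for all $j$, we have $\overline{B(x_j,2R)}\subset\Om_{i(j)}$ and $f_{i(j)}\le\omega_j^{-2}$ on $B(x_j,2R)$.

We may assume that the lower limit in the statement is finite. Let $v$ be any larger number, and let $\delta$ run through a sequence tending to $0$ along which $d_\delta(x)<v\delta$. Since $L_{t-\delta}^\eps$ is convex and contains $x$, there is a unit vector $\theta_\delta$ with
\begin{equation}\label{support}
h_{L_{t-\delta}}(\theta_\delta)+\eps-x\cdot\theta_\delta=d_\delta(x).
\end{equation}
Every limit point of $\theta_\delta$ is an outer normal of $L_t^\eps$ at $x$. Hence $\theta_\delta\to\theta$.

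Fix $\eta>0$ and put
$$
b_j=\eta+\frac1\delta\Big(h_{K_{t-\delta}^{i(j)}}(\theta_\delta)-x_j\cdot\theta_\delta\Big).
$$
We have $b_j\ge\eta$, because $x_j\in K_{t-\delta}^{i(j)}$. By \eqref{support},
\begin{equation}\label{bsum}
\sum\mu_jb_j=\eta+\frac{h_{L_{t-\delta}}(\theta_\delta)-\bar x\cdot\theta_\delta}\delta
=\eta+\frac{d_\delta(x)-\eps(1-\theta\cdot\theta_\delta)}\delta\le\eta+v.
\end{equation}

Let $\sigma>0$ be so small that $\sigma\omega_j^2/\eta\le R$ for all $j$, and put $r_j=\sigma\omega_j^2/b_j$. We apply Lemma \ref{speed} to the pair $(\Om_{i(j)},f_{i(j)})$ at the point $x_j$, with the direction $\theta_\delta$ and with $s=t-\delta$, $a=\delta b_j$, $F=\omega_j^{-2}$. We obtain
$$
q[\conv K_{t-\delta}^{i(j)},\Om_{i(j)}](x_j+r_j\theta_\delta)\le\sigma(1+C\sigma),
$$
where $C$ does not depend on $\sigma$ or $\delta$. Put $r=\sum\mu_jr_j$. Lemma \ref{gabriel} yields
$$
q[L_{t-\delta},\Om](\bar x+r\theta_\delta)\le\sigma(1+C\sigma).
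$$
We have $L_{t-\delta}+\eps\theta\subset L_{t-\delta}^\eps$ and $\Om+\eps\theta\subset\Om+\eps\mathbf B$. So by Lemma \ref{cap} a) the same bound holds for $q_{t-\delta}^\eps(x+r\theta_\delta)$.

By the Cauchy--Schwarz inequality, \eqref{omega} and \eqref{bsum},
$$
r=\sigma\sum\mu_j\frac{\omega_j^2}{b_j}\ge\sigma\frac{(\sum\mu_j\omega_j)^2}{\sum\mu_jb_j}\ge\frac\sigma{g(x)(\eta+v)}=:\rho.
$$
The function $q_{t-\delta}^\eps$ is nondecreasing along rays from $x$, so $q_{t-\delta}^\eps(x+\rho\theta_\delta)\le\sigma(1+C\sigma)$. The number $\rho$ does not depend on $\delta$. Letting $\delta\to0$ and using Lemma \ref{cap} c), we get
$$
\frac{q_t^\eps(x+\rho\theta)}\rho\le g(x)(\eta+v)(1+C\sigma).
$$
Now let $\sigma\to0$ and then $\eta\to0$. This gives $|\nabla q_t^\eps(x)|\le g(x)v$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inclusion}]
Fix $0<\tau\le M'$ and a nonnegative $\varphi\in C_c^\infty(\Om)$. Let $g$ be a continuous function on $\R^n$ with $g>f$. The lower semicontinuous function $g-f$ has a positive minimum on $\overline\Om$, so \eqref{gcond} holds for all small $\eps$. For such $\eps$ put
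$$
m(t)=\int_{L_t^\eps}\varphi g,\qquad0<t<\tau.
$$

The map $(x,\sigma)\mapsto x+\sigma\nu(x)$ is injective on $\partial L_t^\eps\times(0,\infty)$. Its Jacobian is at least $1$, because $L_t^\eps$ is convex. For $0<\sigma<d_\delta(x)$ its values lie in $L_{t-\delta}^\eps\setminus L_t^\eps$. Hence
$$
m(t-\delta)-m(t)\ge\int_{\partial L_t^\eps}\int_0^{d_\delta(x)}(\varphi g)(x+\sigma\nu(x))\,d\sigma\,dS(x).
$$
Note that $d_\delta(x)\to0$ as $\delta\to0$. By Fatou's lemma, Lemma \ref{hullspeed} and \eqref{green},
$$
\liminf_{\delta\to0^+}\frac{m(t-\delta)-m(t)}\delta\ge\int_{\partial L_t^\eps}\varphi\,|\nabla q_t^\eps|\,dS=\int_\Om q_t^\eps\,\Delta\varphi.
$$
The function $m$ is nonincreasing and $0\le m\le\int\varphi g$. Therefore
$$
\int_0^\tau\int_\Om q_t^\eps\,\Delta\varphi\,dx\,dt\le\int_0^\tau(-m'(t))\,dt\le\int\varphi g.
$$
Let $\eps\to0$. By Lemma \ref{cap} c) and dominated convergence, the function
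$$
V=\int_0^\tau q[L_t,\Om]\,dt
$$
satisfies $\int V\Delta\varphi\le\int\varphi g$. Being bounded and upper semicontinuous, $f$ is the limit of a decreasing sequence of continuous functions $g>f$. Thus $\Delta V\le f$ in the sense of distributions.

The function $V$ is continuous and nonnegative on $\overline\Om$. It equals $\tau$ on $\partial\Om$ and vanishes on $L_\tau$. By Lemma \ref{obst} a) we have $w_\tau\le V$, and so $L_\tau\subset K_\tau(\Om,f)$. Finally $L_{M'}$ is not empty, so $M'\le M(\Om,f)$ by Lemma \ref{obst} c).
\end{proof}

\section{Uniqueness of the critical point of $u$}

In this section we deduce Theorem \ref{main} from the results of Section 4. We first use the convexity of $K_t$, and then, twice, the inequality $M\ge M'$.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $(\Om,f)$ is admissible. By Corollary \ref{convex} and Lemma \ref{obst} c), $K_t$ is a convex body for $0<t<M$. For such $t$ the pair $(\Om,f\1_{K_t})$ is admissible as well. We denote its solution by $u_t=G(f\1_{K_t})$. By \eqref{ut} and Lemma \ref{obst} c),
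\begin{equation}\label{utprop}
u_t=u-t\ \text{ on }K_t,\qquad M(\Om,f\1_{K_t})=M-t.
\end{equation}

\medskip
{\bf Step 1.} If $a\in K_M$ and $x\in\Om\setminus K_M$, then $(x-a)\cdot\nabla u(x)<0$.

Put $q_t=q[K_t,\Om]$. For $0<s<t<M$ the function $w_t-w_s$ is subharmonic, vanishes on $K_t$ and equals $t-s$ on $\partial\Om$. Together with \eqref{Dlower} this gives
$$
(t-s)\,q_s\le w_t-w_s\le(t-s)\,q_t.
$$
We sum these inequalities over finer and finer partitions. Since $w_s\to0$ as $s\to0$ and $w_t\to M-u$ as $t\to M$, we obtain $M-u=\int_0^Mq_t\,dt$, which is \eqref{layers}.

By Lemma \ref{obst} b) there is $t_0<M$ with $x\notin K_{t_0}$. The point $a$ lies in every $K_t$, so every $q_t$ is nondecreasing along the ray from $a$ through $x$. We apply Fatou's lemma to the difference quotients along this ray. By Lemma \ref{cap} b),
$$
-(x-a)\cdot\nabla u(x)\ge\int_{t_0}^M(x-a)\cdot\nabla q_t(x)\,dt>0.
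$$

\medskip
{\bf Step 2.} The set $K_M$ consists of one point.

Suppose not. Since $K_M$ is convex, it contains a segment $I$. We may assume that $0\in I$. Let $e$ be a unit vector parallel to $I$, and fix $t\in(0,M)$. Consider the two-dimensional space of vector fields
$$
Y(x)=\alpha x+\beta e,\qquad\alpha,\beta\in\R.
$$
For small $|\eps|$ put $T_\eps(x)=x+\eps Y(x)$ and $\Om_\eps=T_\eps(\Om)$. Then $\frac12\Om_\eps+\frac12\Om_{-\eps}=\Om$. So Proposition \ref{inclusion} and \eqref{utprop} give
\begin{equation}\label{min1}
\min\big\{M(\Om_\eps,f\1_{K_t}),\,M(\Om_{-\eps},f\1_{K_t})\big\}\le M-t.
\end{equation}

The Green function of $\Om_\eps$ is
$$
G_\eps(x,y)=(1+\eps\alpha)^{2-n}\,G(T_\eps^{-1}x,T_\eps^{-1}y).
$$
The singularities cancel in $G_\eps-G$. This difference is therefore smooth in $(\eps,x,y)$ near $\{0\}\times\Om\times\Om$, and it is harmonic in $x$. Consequently, at each point of $\Om$,
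$$
G_\eps(f\1_{K_t})=u_t+\eps H_Y+O(\eps^2),
$$
where $H_Y$ is harmonic in $\Om$ and depends linearly on $Y$. For $x\in\Om\setminus K_t$ we have
$$
H_Y(x)=-Y(x)\cdot\nabla u_t(x)+\int_{K_t}\big[(2-n)\alpha\,G(x,y)-Y(y)\cdot\nabla_yG(x,y)\big]f(y)\,dy.
$$
If $x$ is near $\partial\Om$, then $G(x,\cdot)$ is positive and harmonic in a fixed neighbourhood of $K_t$, so $|\nabla_yG(x,y)|\le CG(x,y)$ for $y\in K_t$. Thus
\begin{equation}\label{HY}
|H_Y+Y\cdot\nabla u_t|\le Cu_t\qquad\text{near }\partial\Om.
\end{equation}

We have $u_t=M-t$ on $I$. By \eqref{min1}, no function $H_Y$ can take both signs on $I$. A two-dimensional space of functions on $I$ always contains a function which takes both signs. Hence there is $Y\ne0$ with $H_Y=0$ on $I$. By analyticity $H_Y=0$ on the whole chord $\Om\cap\R e$. On this chord $Y(\sigma e)=(\alpha\sigma+\beta)e$, and this vector is nonzero at one endpoint $b$ at least. By \eqref{HY}, $|\partial_e\log u_t|$ is bounded on the chord near $b$. This contradicts $u_t(b)=0$.

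\medskip
We now write $K_M=\{x_*\}$. Step 1 gives \eqref{star}, so $x_*$ is the only critical point of $u$. By Corollary \ref{interior}, $f$ is Lipschitz near $x_*$, so $u\in C^{2,1/2}$ near $x_*$. From now on we assume that $x_*=0$. Let $N$ be the kernel of the negative semidefinite matrix $D^2u(0)$. It remains to prove that $N=\{0\}$.

Let $0<t<M$. By Corollary \ref{interior} and Theorem \ref{caff}, the convex body $K_t$ has a $C^1$ boundary. Also $0\in\inte K_t$. Indeed, $0$ is a maximum point of $u_t$, so this is Corollary \ref{interior} for the pair $(\Om,f\1_{K_t})$. Below, $\partial_eG$ denotes the derivative in the first variable.

\medskip
{\bf Step 3.} Let $e\in N$ be a unit vector and let $0<t<M$. Then there is $\Lambda\in\R$ such that
\begin{equation}\label{orth}
\int_{\partial K_t}\big(\partial_eG(0,y)-\Lambda\,G(0,y)\big)f(y)\,\varphi(\nu(y))\,dS(y)=0
\end{equation}
for every $C^2$ function $\varphi$ on the unit sphere.

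Put $K=K_t$ and $J=2G(W^{-3}\1_K)$. The function $J$ is positive in $\Om$ and of class $C^2$ near $0$. We will prove \eqref{orth} with $\Lambda=\partial_eJ(0)/J(0)$. For large $r$ both $\varphi+r$ and $r$ are support functions of convex bodies containing $0$ in the interior. So it suffices to treat $\varphi=h_A$, where $A$ is such a body.

Let $K(\eps)$ be as in Lemma \ref{parallel}, and put
$$
H(x)=\int_{\partial K}G(x,y)f(y)h_A(\nu(y))\,dS(y),\qquad\kappa=\frac{H(0)}{J(0)},\qquad f_\eps=(W+\kappa\eps)^{-2}\1_{K(\eps)}.
$$
For small $|\eps|$ we have $K(\eps)\subset\Om\cap\inte S$, and the pair $(\Om,f_\eps)$ is admissible. Moreover $\frac12K(\eps)+\frac12K(-\eps)\subset K$. Hence \eqref{Wcond} holds with $\lambda=1/2$ for the functions $f_\eps$, $f_{-\eps}$ and $f\1_K$. By Proposition \ref{inclusion},
\begin{equation}\label{min2}
\min\big\{M(\Om,f_\eps),\,M(\Om,f_{-\eps})\big\}\le M-t.
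\end{equation}

By Lemma \ref{parallel} and \eqref{utprop} we have, uniformly in a neighbourhood of $0$,
$$
Gf_\eps=u-t+\eps(H-\kappa J)+O(\eps^2).
$$
The function $H-\kappa J$ vanishes at $0$. Put $\beta=\partial_e(H-\kappa J)(0)$. Since $e\in N$, we have $u(\sigma e)\ge M-C|\sigma|^{5/2}$ for small $|\sigma|$. Therefore
$$
Gf_\eps(\sigma e)\ge M-t+\beta\eps\sigma-C\big(|\sigma|^{5/2}+|\eps|\sigma^2+\eps^2\big).
$$
Suppose that $\beta\ne0$, and take $\sigma=\operatorname{sign}(\beta\eps)\,|\eps|^{3/4}$. Then the right side is at least $M-t+|\beta||\eps|^{7/4}-C|\eps|^{15/8}$. This exceeds $M-t$ for small $\eps$ of either sign, contrary to \eqref{min2}. Hence $\beta=0$, that is $\partial_eH(0)=\Lambda H(0)$. This is \eqref{orth} for $\varphi=h_A$.

\medskip
{\bf Step 4.} $N=\{0\}$.

Suppose that $N\ne\{0\}$, and let $\Pi$ be the orthogonal projection onto $N$. For $t<M$ put
$$
d=\max_{y\in K_t}|y|,\qquad m=\max_{y\in K_t}|\Pi y|.
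$$
Then $0<m\le d$, and $d\to0$ as $t\uparrow M$ by Step 2. Choose a unit vector $e\in N$, depending on $t$, such that $h_{K_t}(e)=m$. Below, $t$ is close to $M$ and the constants do not depend on $t$.

By \eqref{utprop} we have $u\ge t$ on $K_t$. The matrix $D^2u(0)$ is negative definite on $N^\perp$, so Taylor's formula gives $|y-\Pi y|^2\le C(M-t)+o(d^2)$ for $y\in K_t$. Hence
$$
d^2\le C(m^2+M-t).
$$
On the other hand $K_t\subset\{|y|\le d,\ |y\cdot e|\le m\}$. For small $|y|$ we have $G(0,y)\le C|y|^{2-n}$ if $n\ge3$, and $G(0,y)\le C\log(1/|y|)$ if $n=2$. In both cases integration gives
$$
M-t=\int_{K_t}G(0,y)f(y)\,dy\le C\,m\,d\log(1/d).
$$
The last two inequalities imply
\begin{equation}\label{width}
m\ge\frac d{C\log(1/d)}.
\end{equation}

For small $y\ne0$ we have, with a dimensional constant $c_n>0$,
$$
\partial_eG(0,y)=c_n\frac{y\cdot e}{|y|^n}+O(1),\qquad1\le G(0,y)\le C|y|^{2-n}\log\frac1{|y|}.
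$$
Put $Z(y)=\partial_eG(0,y)/G(0,y)$ for $y\in\partial K_t$. If $\nu(y)=-e$, then $y\cdot e<0$, so $Z(y)\le C$. If $\nu(y)=e$, then $y\cdot e=m$ and $m\le|y|\le d$. By \eqref{width} we have $m/d^n\to\infty$, and therefore
$$
Z(y)\ge\frac{m^{n-1}}{C\,d^n\log(1/m)}\ge\frac1{C\,d\,(\log(1/d))^n}.
$$
The right side tends to infinity as $t\uparrow M$.

So we can fix $t$ and a number $\zeta$ such that $Z>\zeta$ on $\{\nu=e\}$ and $Z<\zeta$ on $\{\nu=-e\}$. The map $\nu$ is continuous and $\partial K_t$ is compact. Hence there are open neighbourhoods $E_+$ of $e$ and $E_-$ of $-e$ such that $Z>\zeta$ on $\nu^{-1}(E_+)$ and $Z<\zeta$ on $\nu^{-1}(E_-)$. Take in \eqref{orth} a function $\varphi\ge0$ supported in $E_+$ with $\varphi(e)>0$. Then $\varphi\circ\nu$ is positive on a nonempty open subset of $\partial K_t$, and we obtain $\Lambda>\zeta$. In the same way $E_-$ gives $\Lambda<\zeta$. This contradiction completes the proof.
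\end{proof}

\section{Extensions and an open problem}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $p=-1/\gamma\in(0,2)$. We first construct an example in the halfspace $\R^n_+=\{x_n>0\}$. Write $x=(x',x_n)$ and $x'=(x_1,x'')$, where $x''$ is absent if $n=2$. On $P=[1,2]\times[-1,1]^{n-2}$ put
$$
V(x')=x_1^{2/p}\big(1+\delta\cos(2\pi kx_1)\big)+|x''|^2,\qquad\Phi(x')=\tfrac12x_1^2\,V(x')^{-p}.
$$
Since $2/p>1$, we can fix $\delta\in(0,1)$ so small that $V$ is convex on $P$. Extend $\Phi$ by zero. Its maximum $\Phi_*=\frac12(1-\delta)^{-p}$ is attained exactly at the $k$ interior points $a_j=(1+(j-\frac12)/k,0)$ of $P$, $j=1,\dots,k$. For $\eta>0$ let
$$
S_\eta=\{x:\ x'\in P,\ 0\le x_n\le\eta x_1\},\qquad f_\eta(x)=V(x')^{-p}\1_{S_\eta}(x).
$$
The set $S_\eta$ is convex, so $f_\eta$ is $\gamma$-concave. Let $U_\eta$ be its Green potential in $\R^n_+$.

The Green function $G_+$ of $\R^n_+$ satisfies
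$$
\int G_+(x,y)\,dy'=\min(x_n,y_n),\qquad G_+(x,y)\le\frac{Cx_ny_n}{|x-y|^n}.
$$
So $\pi_{x,y_n}(dy')=G_+(x,y)\,dy'/\min(x_n,y_n)$ is a probability measure on $\R^{n-1}$. As $y_n\to0$ and $x\to\bar x\in\overline{\R^n_+}$, it converges weakly to the harmonic measure $\pi_{\bar x}$. Here $\pi_{\bar x}$ is the unit mass at $\bar x'$ if $\bar x_n=0$. Put $F_s=V^{-p}\1_{P\cap\{y_1\ge s\}}$. The substitution $y_n=\eta s$ gives
$$
\eta^{-2}U_\eta(x)=\int_0^2\min(x_n/\eta,s)\int F_s\,d\pi_{x,\eta s}\,ds.
$$
The functions $F_s$ are upper semicontinuous and uniformly bounded, and $\int_0^2sF_s\,ds=\Phi$. Also $F_s$ is continuous at $a_j$ for all but one value of $s$. It follows that
$$
\limsup_{\eta\to0,\ x\to\bar x}\eta^{-2}U_\eta(x)\le\int\Phi\,d\pi_{\bar x},\qquad\lim_{\eta\to0}\eta^{-2}U_\eta(a_j,2\eta)=\Phi_*.
$$
The last integral is less than $\Phi_*$ unless $\bar x$ is one of the points $(a_j,0)$. Consider the disjoint half-balls $\R^n_+\cap B((a_j,0),1/(4k))$. By compactness of their boundaries we can fix $\eta$ such that the supremum of $U_\eta$ over each half-ball exceeds its maximum over the boundary of that half-ball. Shrinking them slightly, we get disjoint open sets $O_1,\dots,O_k$ with compact closures in $\R^n_+$ such that
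\begin{equation}\label{peaks}
\sup_{O_j}U_\eta>\max_{\partial O_j}U_\eta,\qquad j=1,\dots,k.
\end{equation}
These inequalities persist under locally uniform approximation. They force a local maximum in each $O_j$.

Now choose a point of $\partial\Om$ at which the supporting hyperplane is unique. We may assume that this point is $0$ and that $\Om\subset\R^n_+$. Then $R\Om$ increases to $\R^n_+$ as $R\to\infty$, so $G_{R\Om}f_\eta$ increases to $U_\eta$. By Dini's theorem the convergence is locally uniform. Fix $R$ so large that \eqref{peaks} holds for $G_{R\Om}f_\eta$.

For $l=1,2,\dots$ the function $x\mapsto\min_{y\in S_\eta}(V(y')+l|x-y|)$ is convex and $l$-Lipschitz on $\R^n$, and it is at least $\min_PV>0$. Let $V_l$ be its mollification at scale $l^{-2}$. The functions $V_l^{-p}$ are smooth, positive, $\gamma$-concave and uniformly bounded, and they converge pointwise to $f_\eta$. Hence their Green potentials in $R\Om$ converge uniformly, and they satisfy \eqref{peaks} for large $l$. The function $f(x)=V_l(Rx)^{-p}$ has the required properties.
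\end{proof}

\begin{proof}[Justification of Remark \ref{nonconvex}]
Let $n\ge3$ and $\Om=B(0,2)$. Let $\zeta$ be the value of $G(x,0)$ for $|x|=1/2$. Put $a=e_1$, $b=\frac25e_2$ and $z=(a+b)/2$, so that $|b|<1/2<|z|$. Let $\mu$ be the measure with density $\frac l2e^{-l|x_1|}$ on the segment $\{x_1e_1:|x_1|\le3/2\}$. As $l\to\infty$ it tends to the unit mass at $0$. The points $b$ and $z$ are off the segment, so we can fix $l$ with $G\mu(z)<\zeta<G\mu(b)$. Since $n\ge3$, we have $G\mu(a)=\infty$.

Spread $\mu$ uniformly over the cross-sections of a cylinder of radius $\eta$ around the segment. The resulting density $f$ is bounded and log-concave. As $\eta\to0$, its potential $u$ tends to $G\mu$ at $b$ and at $z$, and $u(a)\to\infty$ by Fatou's lemma. So for small $\eta$ the set $\{u>\zeta\}$ contains $a$ and $b$ but not their midpoint.
\end{proof}

Our first extension concerns the Navier problem
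\begin{equation}\label{navier}
\Delta^2u=g\ \text{ in }\Om,\qquad u=\Delta u=0\ \text{ on }\partial\Om,
\end{equation}
whose solution is understood to be $u=G(Gg)$. For a convex polygon it describes a hinged plate under the load $g$. For constant $g$ it is a multiple of the second moment of the Brownian exit time from $\Om$.

\begin{corollary}\label{plate}
Let $\Om\subset\R^n$, $n\ge2$, be a bounded convex domain and let $g$ be positive and concave in $\Om$. Then the solution of \eqref{navier} satisfies all the conclusions of Theorem \ref{main}.
\end{corollary}

\begin{proof}
By Kennington's theorem quoted in the introduction, the bounded function $f=Gg$ is $1/3$-concave. Hence it is $(-1/2)$-concave.
\end{proof}

In the plane Theorem \ref{main} can be transplanted to some nonconvex domains, by the conformal argument of \cite{BDG}.

\begin{corollary}
Let $T$ be a conformal map of a bounded domain $\Om\subset\R^2$ onto a bounded convex domain $\Om'$. Let $f=|T'|^2\,(F\circ T)$, where $F$ satisfies the assumptions of Theorem \ref{main} in $\Om'$. Then $G_\Om f$ has exactly one critical point, and this point is a nondegenerate maximum.
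\end{corollary}

\begin{proof}
By conformal invariance of the Green function, $G_\Om f=(G_{\Om'}F)\circ T$.
\end{proof}

The sources treated in \cite[Theorem 1.1]{BDG} correspond to $F\equiv1$.

The representation \eqref{layers} depends on the linearity of the equation, and we do not know what should replace it in the nonlinear case.

\medskip
{\bf Open problem.} Let $1<p<\infty$, $p\ne2$. Let $u$ solve $-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=f$ in a bounded convex domain, with zero boundary values, where $f$ is positive and bounded. Does $u$ have exactly one critical point whenever $f$ is $(-1/p)$-concave?

\begin{thebibliography}{99}

\bibitem{BDG} L. Battaglia, F. De Regibus, M. Grossi, \emph{On the shape of solutions to elliptic equations in possibly non convex planar domains}, arXiv:2301.08098 (2023).

\bibitem{B83} Ch. Borell, \emph{Capacitary inequalities of the Brunn--Minkowski type}, Math. Ann. 263 (1983), 179--184.

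\bibitem{B84} Ch. Borell, \emph{Hitting probabilities of killed Brownian motion: a study on geometric regularity}, Ann. Sci. \'Ecole Norm. Sup. (4) 17 (1984), 451--467.

\bibitem{B85} Ch. Borell, \emph{Greenian potentials and concavity}, Math. Ann. 272 (1985), 155--160.

\bibitem{CC} X. Cabr\'e, S. Chanillo, \emph{Stable solutions of semilinear elliptic problems in convex domains}, Selecta Math. (N.S.) 4 (1998), 1--10.

\bibitem{Ca} L. A. Caffarelli, \emph{The regularity of free boundaries in higher dimensions}, Acta Math. 139 (1977), 155--184.

\bibitem{CF} L. A. Caffarelli, A. Friedman, \emph{Convexity of solutions of semilinear elliptic equations}, Duke Math. J. 52 (1985), 431--456.

\bibitem{DM} J. Dolbeault, R. Monneau, \emph{Convexity estimates for nonlinear elliptic equations and application to free boundary problems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 19 (2002), 903--926.

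\bibitem{EJ} C. M. Elliott, V. Janovsk\'y, \emph{A variational inequality approach to Hele-Shaw flow with a moving boundary}, Proc. Roy. Soc. Edinburgh Sect. A 88 (1981), 93--107.

\bibitem{EE} V. M. Entov, P. I. Etingof, \emph{Bubble contraction in Hele-Shaw cells}, Quart. J. Mech. Appl. Math. 44 (1991), 507--535.

\bibitem{Fr} A. Friedman, \emph{Variational principles and free-boundary problems}, Wiley, New York (1982).

\bibitem{FP} A. Friedman, D. Phillips, \emph{The free boundary of a semilinear elliptic equation}, Trans. Amer. Math. Soc. 282 (1984), 153--182.

\bibitem{Ga} R. M. Gabriel, \emph{A result concerning convex level surfaces of 3-dimensional harmonic functions}, J. London Math. Soc. 32 (1957), 286--294.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin (1983).

\bibitem{HS} A. Henrot, H. Shahgholian, \emph{Convexity of free boundaries with Bernoulli type boundary condition}, Nonlinear Anal. 28 (1997), 815--823.

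\bibitem{Ka} B. Kawohl, \emph{When are solutions to nonlinear elliptic boundary value problems convex?}, Comm. Partial Differential Equations 10 (1985), 1213--1225.

\bibitem{Ke} A. U. Kennington, \emph{Power concavity and boundary value problems}, Indiana Univ. Math. J. 34 (1985), 687--704.

\bibitem{KL} N. Korevaar, J. L. Lewis, \emph{Convex solutions of certain elliptic equations have constant rank Hessians}, Arch. Rational Mech. Anal. 97 (1987), 19--32.

\bibitem{Ma} R. Magnanini, \emph{An introduction to the study of critical points of solutions of elliptic and parabolic equations}, arXiv:1604.00530 (2016).

\bibitem{ML} L. G. Makar-Limanov, \emph{Solution of Dirichlet's problem for the equation $\Delta u=-1$ in a convex region}, Math. Notes Acad. Sci. USSR 9 (1971), 52--53.

\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, Cambridge (2014).

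\bibitem{Zh} Y. R.-Y. Zhang, \emph{A short survey on the convexity of level sets for divergence-form elliptic equations}, arXiv:2610.39391 (2026).

\end{thebibliography}

\end{document}
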